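\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage{enumitem}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator*{\pf}{Pf}

\begin{document}

\title{Refined Cauchy/Littlewood identities for Hall--Littlewood polynomials: a proof by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the refined Littlewood identity of Betea, Wheeler and Zinn-Justin, which expands a Pfaffian of the six-vertex model in Hall--Littlewood polynomials. We compute the coefficients of the expansion directly. One partial fraction step removes the two largest parts of a partition, and iterating it gives the answer for all values of the refining parameter. The same calculation proves the refined Cauchy identity.
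\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following pair of identities for the Hall--Littlewood polynomials $P_\lambda$:
\begin{multline}
\label{cauchy}
\sum_{\lambda}\
\prod_{j=1}^{m_0(\lambda)} (1-ut^{j-1})
\prod_{i\geq 1}\prod_{j=1}^{m_i(\lambda)} (1-t^j)\,
P_\lambda(x_1,\dots,x_n;t)P_\lambda(y_1,\dots,y_n;t)
\\
=
\frac{\prod_{i,j=1}^n (1-tx_iy_j)}{\prod_{1\leq i<j\leq n}(x_i-x_j)(y_i-y_j)}
\det_{1\leq i,j\leq n}
\left[\frac{1-u+(u-t)x_iy_j}{(1-x_iy_j)(1-tx_iy_j)}\right],
\end{multline}
\begin{multline}
\label{littlewood}
\sum_{\lambda'\ {\rm even}}\
\prod_{j=1}^{m_0(\lambda)/2} (1-ut^{2j-2})
\prod_{i\geq 1}\prod_{j=1}^{m_i(\lambda)/2} (1-t^{2j-1})\,
P_\lambda(x_1,\dots,x_{2n};t)
\\
=
\prod_{1\leq i<j\leq 2n}\frac{1-tx_ix_j}{x_i-x_j}\
\pf_{1\leq i<j\leq 2n}
\left[\frac{(x_i-x_j)(1-u+(u-t)x_ix_j)}{(1-x_ix_j)(1-tx_ix_j)}\right].
\end{multline}
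Both are equalities of power series over $\mathbb{Z}[t,u]$. Partitions have $n$ parts in \eqref{cauchy} and $2n$ parts in \eqref{littlewood}, zeros included, and $m_i(\lambda)$ counts the parts equal to $i$. The condition that $\lambda'$ be even means that every $m_i(\lambda)$ is even.

Equation \eqref{cauchy} goes back to Kirillov and Noumi \cite{kn} and Warnaar \cite{war}, and follows quickly from the theory of Macdonald's difference operators. Equation \eqref{littlewood} has been harder to reach. Its case $u=t$ was conjectured by Betea and Wheeler \cite{bw}, and the general case by Warnaar. It was proved by Betea, Wheeler and Zinn-Justin \cite[Theorem 7]{bwz}, who showed that the sum has a list of properties characterizing the Pfaffian. That argument uses the branching rule, a Pieri rule, the classical Littlewood identity and interpolation in both $x_{2n}$ and $u$.

Two other proofs are known to us. Wheeler and Zinn-Justin \cite{wz} write the sum as a partition function of $t$-bosons, convert it to a finite lattice with the Yang--Baxter equation and a boundary relation, and evaluate the result by Lagrange interpolation. Gavrilova \cite{gav} extended this method to spin Hall--Littlewood functions. Rains \cite[Theorem 6.32]{rai} proved an elliptic analogue of the Macdonald version conjectured in \cite{bwz}, using his interpolation kernel. More recently Fischer and Gangl \cite{fg} obtained related Pfaffian identities, with sums over all partitions, from a recurrence which they verify by interpolation.

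Our aim is a proof of \eqref{littlewood} that needs only the definition of $P_\lambda$ and its triangularity. We start from the Pfaffian and compute the coefficient of each $P_\lambda$ in it. This is the coefficient of $x^\lambda$ in an explicit rational function. Expanded along the first row of the Pfaffian, that function is a sum of terms, each having only one pole in $x_1$ that matters. The residues add up to a geometric series, and show that deleting two copies of the largest part of $\lambda$ extracts a factor $1-t^{m-1}$, where $m$ is the multiplicity of that part. This explains both the weights in \eqref{littlewood} and the restriction to even multiplicities. No lattice model, branching or Pieri rule, prior summation identity or interpolation argument is involved.

The earlier work closest in method is that of Venkateswaran \cite{ven}. She evaluates torus integrals of Hall--Littlewood polynomials one variable at a time, beginning with the largest part, and we borrow this idea. Her integrals are taken against Selberg and Koornwinder densities, and give a Littlewood identity with a product side as the number of variables tends to infinity. What we add is the observation that the right hand side of \eqref{littlewood} can itself be treated in this way, in finitely many variables. The residues that arise are those of the usual Izergin--Korepin recursions, as in \cite{bwz}.

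Section \ref{sec:proofs} contains two standard lemmas and the proofs of \eqref{cauchy} and \eqref{littlewood}, which can be read independently of each other. Section \ref{sec:special} records the specializations studied in \cite{bw,bwz}. We do not treat the Macdonald or type $BC$ versions of these identities.

We write $x^\alpha=x_1^{\alpha_1}\cdots x_N^{\alpha_N}$, and compare exponent vectors in lexicographic order. A hat marks an omitted variable. We also set
\begin{align*}
\Delta(x)=\prod_{i<j}(x_i-x_j),
\qquad
\Delta_t(x)=\prod_{i<j}(x_i-tx_j),
\end{align*}
and
\begin{align}
\label{phi}
\phi(z)=\frac{1-u+(u-t)z}{(1-z)(1-tz)}=\frac{1}{1-z}-\frac{u}{1-tz}=\sum_{l\geq 0}(1-ut^l)z^l .
\end{align}
Thus the matrix entries in \eqref{cauchy} and \eqref{littlewood} are $\phi(x_iy_j)$ and $(x_i-x_j)\phi(x_ix_j)$.

\section{Proofs}
\label{sec:proofs}

The determinant in \eqref{cauchy} is antisymmetric in each alphabet, and the Pfaffian in \eqref{littlewood} is antisymmetric in $x$. They are therefore divisible by the Vandermonde products, and both right hand sides are symmetric power series over $\mathbb{Z}[t,u]$. Since all coefficients are polynomials in $t$ and $u$, we may assume that $0<t<1$ and $u\in\mathbb{C}$. The right hand sides are then holomorphic where all variables have modulus less than $1$.

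We write $[x^\alpha]f$ for a Laurent coefficient of $f$ on the torus where every variable has modulus $1/2$. Each function to which we apply this notation is holomorphic near that torus, so coefficients can be extracted one variable at a time, in any order.

\subsection{A coefficient formula for Hall--Littlewood polynomials}

For a partition $\mu$ with $N$ parts, the Hall--Littlewood polynomial is defined by
\begin{align}
\label{HL}
P_\mu(x_1,\dots,x_N;t)=\frac{1}{v_\mu(t)}\sum_{w\in S_N}
\prod_{a=1}^N x_{w(a)}^{\mu_a}
\prod_{a<b}\frac{x_{w(a)}-tx_{w(b)}}{x_{w(a)}-x_{w(b)}},
\qquad
v_\mu(t)=\prod_{i\geq 0}\prod_{j=1}^{m_i(\mu)}\frac{1-t^j}{1-t}.
\end{align}
It is a homogeneous symmetric polynomial over $\mathbb{Z}[t]$, equal to $x^\mu$ plus smaller monomials \cite[Chapter III, Sections 1--2]{mac}. Hence every symmetric power series has a unique expansion in the $P_\mu$.

The next lemma is a form of the well-known orthogonality of these polynomials (see \cite[Theorem 3.1]{ven}). We include a proof to keep the argument self-contained.

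\begin{lem}
\label{lem:coeff}
Let $F(x_1,\dots,x_N)$ be symmetric, and holomorphic for $|x_i|<1$. The coefficient of $P_\lambda$ in the Taylor series of $F$ is $[x^\lambda]\,(F\Delta/\Delta_t)$.
\end{lem}

\begin{proof}
The Taylor series converges uniformly on the torus, so it is enough to show that $[x^\lambda]\,(P_\mu\Delta/\Delta_t)=\delta_{\lambda\mu}$ for partitions $\lambda,\mu$. On the torus, $\Delta/\Delta_t$ is a power series in the ratios $x_j/x_i$ with $i<j$, and its constant term is $1$. So $P_\mu\Delta/\Delta_t$ is $x^\mu$ plus smaller monomials. This settles the case $\lambda\geq\mu$.

On the other hand, \eqref{HL} gives
\begin{align*}
\frac{P_\mu\Delta}{\Delta_t}
=\frac{1}{v_\mu(t)}\sum_{w\in S_N}
\prod_{a=1}^N x_{w(a)}^{\mu_a}
\prod_{\substack{a<b\\ w(a)>w(b)}}
\frac{t-x_{w(a)}/x_{w(b)}}{1-tx_{w(a)}/x_{w(b)}}.
\end{align*}
The last product is a power series in the ratios $x_{w(a)}/x_{w(b)}$ with $a<b$. If $x^\lambda$ occurs in the term indexed by $w$, it follows that $\mu\leq(\lambda_{w(1)},\dots,\lambda_{w(N)})\leq\lambda$. Hence the coefficient vanishes for $\lambda<\mu$.
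\end{proof}

\subsection{A partial fraction lemma}

\begin{lem}
\label{lem:pole}
Let $|y|=1/2$. Let $h(x)$ be a rational function, bounded at infinity, whose only possible pole in $|x|\geq 1/2$ is a simple pole at $x=1/y$. Then for all $a\geq 1$,
\begin{align*}
[x^a]\,h=\rho\, y^a,
\qquad\text{where}\quad
\rho=\lim_{x\to 1/y}(1-xy)h(x).
\end{align*}
\end{lem}

\begin{proof}
The difference $h(x)-\rho/(1-xy)$ is holomorphic for $|x|\geq 1/2$ and at infinity, so its Laurent series contains no positive power of $x$.
\end{proof}

\subsection{Proof of equation \eqref{cauchy}}

We begin with the determinant, where the pattern of the calculation is easiest to see.

\begin{thm}
\label{thm:cauchy}
Let $W_n$ be the right hand side of \eqref{cauchy}, with $W_0=1$, and write $W_n=\sum_{\lambda,\mu}c_{\lambda,\mu}P_\lambda(x;t)P_\mu(y;t)$. The coefficients have the following properties:
\begin{enumerate}[label=\bf\arabic*.]
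\item If $\lambda_1\geq 1$ and $\lambda_1\geq\mu_1$, and exactly $m$ parts of $\mu$ are equal to $\lambda_1$, then
\[
c_{\lambda,\mu}=(1-t^m)\,c_{(\lambda_2,\dots,\lambda_n),(\mu_2,\dots,\mu_n)}.
\]
\item $c_{(0^n),(0^n)}=\prod_{j=1}^n(1-ut^{j-1})$.
\end{enumerate}
Consequently, \eqref{cauchy} holds.
\end{thm}

To see the last assertion, note that $c_{\lambda,\mu}=c_{\mu,\lambda}$ by the symmetry $x\leftrightarrow y$, so the assumption $\lambda_1\geq\mu_1$ costs nothing. Property {\bf 1} gives zero if $\lambda_1>\mu_1$, and otherwise removes the common largest part. By iteration $c_{\lambda,\mu}=0$ unless $\lambda=\mu$, and $c_{\lambda,\lambda}$ is the weight in \eqref{cauchy}.

\subsubsection{Recursion relation}

Lemma \ref{lem:coeff}, applied to each alphabet, gives $c_{\lambda,\mu}=[x^\lambda y^\mu]\,\Psi_n$ with
\begin{align*}
\Psi_n(x;y)=\frac{\prod_{i,j=1}^n(1-tx_iy_j)}{\Delta_t(x)\Delta_t(y)}\det_{1\leq i,j\leq n}\big[\phi(x_iy_j)\big].
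\end{align*}
Put $\Psi^{(k)}=\Psi_{n-1}(x_2,\dots,x_n;y_1,\dots,\widehat{y_k},\dots,y_n)$. Expansion along the first row yields
\begin{align*}
\Psi_n=\sum_{k=1}^n(-1)^{k-1}h_k(x_1)\,
\frac{\prod_{i>1}(1-tx_iy_k)}{\prod_{j<k}(y_j-ty_k)\prod_{j>k}(y_k-ty_j)}\,\Psi^{(k)},
\end{align*}
where
\begin{align*}
h_k(x)=\frac{1-u+(u-t)xy_k}{1-xy_k}\cdot\frac{\prod_{j\neq k}(1-txy_j)}{\prod_{i>1}(x-tx_i)}.
\end{align*}
This function is bounded at infinity, and the points $tx_i$ lie in $|x|<1/2$. So Lemma \ref{lem:pole} applies with $y=y_k$ and $\rho=(1-t)\prod_{j\neq k}(y_k-ty_j)/\prod_{i>1}(1-tx_iy_k)$. For $a=\lambda_1\geq 1$ we obtain
\begin{align*}
[x_1^a]\,\Psi_n=(1-t)\sum_{k=1}^n y_k^a\prod_{j<k}\frac{ty_j-y_k}{y_j-ty_k}\;\Psi^{(k)}.
\end{align*}
The product over $j$ is a power series in $y_k$ with constant term $t^{k-1}$, and $\Psi^{(k)}$ does not involve $y_k$. Since $\mu_k\leq a$, the $k$-th term contributes to the coefficient of $y_k^{\mu_k}$ only if $\mu_k=a$, that is, if $k\leq m$. For such $k$, deleting $\mu_k$ from $\mu$ leaves $(\mu_2,\dots,\mu_n)$. Property {\bf 1} follows, because $(1-t)\sum_{k=1}^m t^{k-1}=1-t^m$.

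\subsubsection{Initial condition}

The coefficient in property {\bf 2} is $W_n(0)$. The Taylor series of the determinant begins with $W_n(0)\Delta(x)\Delta(y)$, so $W_n(0)$ is its coefficient of $\prod_i(x_iy_i)^{n-i}$. In each monomial of $\phi(x_iy_j)$ the two variables have equal exponents. Hence only the diagonal contributes, and by \eqref{phi} it gives $\prod_{i=1}^n(1-ut^{n-i})$. \qed

\subsection{Proof of equation \eqref{littlewood}}

We now come to the main result.

\begin{thm}
\label{thm:littlewood}
Put $N=2n$. Let $Z_N$ be the right hand side of \eqref{littlewood}, with $Z_0=1$, and write $Z_N=\sum_\lambda c_\lambda P_\lambda(x;t)$, the sum being over all partitions with $N$ parts. The coefficients have the following properties:
\begin{enumerate}[label=\bf\arabic*.]
\item If $\lambda_1\geq 1$, and exactly $m$ parts of $\lambda$ are equal to $\lambda_1$, then
\[
c_\lambda=(1-t^{m-1})\,c_{(\lambda_3,\dots,\lambda_N)}.
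\]
\item $c_{(0^N)}=\prod_{j=1}^n(1-ut^{2j-2})$.
\end{enumerate}
Consequently, \eqref{littlewood} holds.
\end{thm}

For the last assertion, apply property {\bf 1} repeatedly. A positive part of multiplicity $m$ produces the factors $(1-t^{m-1})(1-t^{m-3})\cdots$, which end with $1-t$ if $m$ is even and with $1-t^0=0$ if $m$ is odd. So $c_\lambda=0$ unless all positive parts have even multiplicity. In that case $m_0(\lambda)$ is also even, and property {\bf 2} supplies the remaining factor of the weight in \eqref{littlewood}.

\subsubsection{Recursion relation}

By Lemma \ref{lem:coeff}, $c_\lambda=[x^\lambda]\,\Phi_N$ with
\begin{align*}
\Phi_N(x)=\prod_{1\leq i<j\leq N}g(x_i,x_j)\ \pf_{1\leq i<j\leq N}\big[(x_i-x_j)\phi(x_ix_j)\big],
\qquad
g(x,y)=\frac{1-txy}{x-ty}.
\end{align*}
The proof rests on the relation
\begin{align}
\label{inverse}
g(1/x,y)=\frac{x-ty}{1-txy}=\frac{1}{g(x,y)}.
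\end{align}
Put $\Phi^{(k)}=\Phi_{N-2}(x_2,\dots,\widehat{x_k},\dots,x_N)$. Expanding the Pfaffian along its first row gives
\begin{align}
\label{row}
\Phi_N=\sum_{k=2}^N(-1)^k\,h_k(x_1)\prod_{1<j<k}g(x_j,x_k)\prod_{j>k}g(x_k,x_j)\;\Phi^{(k)},
\end{align}
where all dependence on $x_1$ is contained in
\begin{align*}
h_k(x)=(x-x_k)\phi(xx_k)\prod_{j>1}g(x,x_j)
=\frac{(x-x_k)(1-u+(u-t)xx_k)}{(x-tx_k)(1-xx_k)}\prod_{j\neq 1,k}g(x,x_j).
\end{align*}
The factor $1-txx_k$ has cancelled. What remains is bounded at infinity, and apart from $1/x_k$ its only possible poles are the points $tx_j$, which lie in $|x|<1/2$. So Lemma \ref{lem:pole} applies with $y=x_k$. For $a=\lambda_1\geq 1$, using \eqref{inverse}, it gives
\begin{align*}
[x^a]\,h_k=(1-t)\,x_k^a\,\frac{1-x_k^2}{1-tx_k^2}\prod_{j\neq 1,k}\frac{1}{g(x_k,x_j)}.
\end{align*}
Substitute this in \eqref{row}. The factors with $j>k$ cancel. Each of the $k-2$ indices $1<j<k$ leaves $g(x_j,x_k)/g(x_k,x_j)=(x_k-tx_j)/(x_j-tx_k)$, and we absorb the sign $(-1)^k$ into these factors. The result is
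\begin{align}
\label{key}
[x_1^a]\,\Phi_N=(1-t)\sum_{k=2}^N x_k^a
\left(\frac{1-x_k^2}{1-tx_k^2}\prod_{1<j<k}\frac{tx_j-x_k}{x_j-tx_k}\right)\Phi^{(k)}.
\end{align}

The expression in parentheses is holomorphic for $|x_k|\leq 1/2$ and equals $t^{k-2}$ at $x_k=0$, while $\Phi^{(k)}$ does not involve $x_k$. Since $\lambda_k\leq a$, the coefficient of $x_k^{\lambda_k}$ in the $k$-th term of \eqref{key} is $(1-t)t^{k-2}\Phi^{(k)}$ if $\lambda_k=a$, and zero otherwise. Now $\lambda_k=a$ precisely when $k\leq m$, and in that case deleting $\lambda_1$ and $\lambda_k$ from $\lambda$ leaves $(\lambda_3,\dots,\lambda_N)$. Extracting the remaining variables, we conclude that
\begin{align*}
c_\lambda=(1-t)\sum_{k=2}^m t^{k-2}\,c_{(\lambda_3,\dots,\lambda_N)}=(1-t^{m-1})\,c_{(\lambda_3,\dots,\lambda_N)}.
\end{align*}
This includes the case $m=1$, where the sum is empty.

\subsubsection{Initial condition}

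We have $c_{(0^N)}=Z_N(0)$. The Taylor series of the Pfaffian begins with $Z_N(0)\Delta(x)$, so $Z_N(0)$ is its coefficient of $\prod_i x_i^{N-i}$. By \eqref{phi}, the $(i,j)$ entry is
\begin{align*}
\sum_{l\geq 0}(1-ut^l)\big(x_i^{l+1}x_j^l-x_i^lx_j^{l+1}\big).
\end{align*}
The two exponents always differ by one, so a perfect matching contributes only if it pairs consecutive indices. The only such matching is $\{1,2\},\{3,4\},\dots,\{N-1,N\}$. It has sign $+1$ and gives $\prod_{i=1}^n(1-ut^{N-2i})$, which is property {\bf 2}. \qed

\begin{rmk}
The parameter $u$ is absent from \eqref{key} because, by \eqref{phi}, the residue of $\phi$ at $z=1$ does not depend on it. This is why $u$ affects only the zero parts of $\lambda$.
\end{rmk}

\section{Specializations and the six-vertex model}
\label{sec:special}

At $u=t$ the zero parts carry the same weight as the others, and $\phi(z)=(1-t)/((1-z)(1-tz))$. Equations \eqref{cauchy} and \eqref{littlewood} then become equations (1) and (2) of \cite{bwz}. Their right hand sides are the domain wall partition function and Kuperberg's partition function for off-diagonally symmetric alternating sign matrices \cite{kup}. The value $u=-\sqrt{t}$ gives the second factor in the half-turn symmetric and the doubly off-diagonally symmetric partition functions, as explained in \cite[Sections 4 and 5]{bwz}.

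Theorems 1 and 2 of \cite{bwz} state the case $u=t$ as lists of properties of the two sums. These can now be read off from $W_n$ and $Z_N$. Symmetry and the values of $W_1$ and $Z_2$ are immediate. With the above form of $\phi$, clearing the denominators $1-x_iy_j$ and $1-x_ix_j$ leaves polynomials of degree at most $n-1$ in $x_n$ and at most $N-2$ in $x_N$, respectively. Finally, when $tx_ny_n=1$ or $tx_{N-1}x_N=1$ the prefactor vanishes, so only the terms containing the singular matrix entry survive. They give
\begin{align*}
W_n\Big|_{x_n=1/(ty_n)}=-ut^{n-1}W_{n-1},
\qquad
Z_N\Big|_{x_N=1/(tx_{N-1})}=-ut^{N-2}Z_{N-2},
\end{align*}
which at $u=t$ are the recursions stated there.

\end{document}
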